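\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\mathscr{P}^+}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tn}{\tilde{\mathfrak{n}}^-}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
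\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Ex}[Lem]{Example}
\newtheorem{Rmk}[Lem]{Remark}

\title[Root components in the symmetrizable case]{Root components and the Gaussian map for symmetrizable Kac-Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
Let $\g$ be any symmetrizable Kac-Moody Lie algebra, let $\lambda,\mu$ be dominant integral weights, and let $\beta$ be a positive root, real or imaginary, which is orthogonal to neither of them. We prove that the multiplicity of $V(\lambda+\mu-\beta)$ in $V(\lambda)\otimes V(\mu)$ is at least the dimension of the subspace of $\g_\beta$ killed by all the operators $(\ad f_i)^{(\lambda+\mu)(\alpha_i^\vee)+1}$. This contains the root component theorems of Kumar (finite type) and of Jeralds and Kumar (untwisted affine type), and it weakens their regularity hypothesis. The proof uses no classification. It rests on a homology vanishing theorem, applied to a Kac-Moody algebra with one more node than $\g$. We deduce that the Gaussian map is surjective for the flag varieties of all symmetrizable Kac-Moody groups, and we settle the affine types $F_4$ and $G_2$ left open by Jeralds and Kumar.

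\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody Lie algebra with simple roots $\{\alpha_i\}_{i\in I}$, Chevalley generators $e_i,f_i$, roots $\Phi\supset\Phi^+$ and dominant integral weights $\dom$. For $\lambda\in\dom$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$. We write $m_{\lambda,\mu}^\theta$ for the multiplicity of $V(\theta)$ in $V(\lambda)\otimes V(\mu)$, and we abbreviate $\lambda(\alpha_i^\vee)$ to $\lambda_i$. A summand $V(\lambda+\mu-\beta)$ with $\beta\in\Phi^+$ is called a {\it root component}.

Root components arose from Wahl's conjecture \cite{Wah} that the Gaussian map of a flag variety is surjective. Following \cite{JK}, call $(\lambda,\mu,\beta)\in(\dom)^2\times\Phi^+$ a {\it Wahl triple} if
\begin{itemize}
\item[(P1)] $\lambda+\mu-\beta$ is dominant, and
\item[(P2)] $\lambda_i>0$ and $\mu_i>0$ for every $i$ such that $\beta-\alpha_i\in\Phi\cup\{0\}$.
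\end{itemize}
Kumar \cite{Ku1} showed that, for $\g$ of finite type, every Wahl triple gives a root component, and he proved Wahl's conjecture. Jeralds and Kumar (\cite{JK}, Theorem I) obtained the same existence theorem for untwisted affine $\g$, using the Virasoro algebra and a type by type analysis. They also proved surjectivity of the Gaussian map for these algebras, leaving open $G_2^{(1)}$ and, for parabolic subgroups other than the Borel, $F_4^{(1)}$. For general symmetrizable $\g$, some special families of components have been constructed with crystals in \cite{BG} and \cite{BP}.

The statement for Wahl triples does not extend verbatim: it is false for $A_2^{(2)}$ and for many hyperbolic algebras (cf. Example \ref{counter}). The correct hypothesis involves the $\alpha_i$-strings through $\beta$. For $\nu\in\dom$ and $\beta\in\Phi^+$, set
$$K_\beta(\nu):=\{x\in\g_\beta:\ (\ad f_i)^{\nu_i+1}x=0\ \text{ for all } i\in I\}.$$
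By $sl_2$-theory, $K_\beta(\nu)=0$ unless $\nu-\beta\in\dom$. Our main result is the following (cf. Theorem \ref{mainthm}).

\vskip1ex\noindent
{\bf Theorem I.} {\it Let $\g$ be any symmetrizable Kac-Moody Lie algebra. Let $\lambda,\mu\in\dom$ and $\beta\in\Phi^+$ satisfy $(\lambda|\beta)>0$, $(\mu|\beta)>0$ and $\lambda+\mu-\beta\in\dom$. Then,
$$m_{\lambda,\mu}^{\lambda+\mu-\beta}\ \geq\ \dim K_\beta(\lambda+\mu).$$
In particular, if $\beta-(\lambda_i+\mu_i+1)\alpha_i\notin\Phi\cup\{0\}$ for all $i$, then $V(\lambda+\mu-\beta)$ occurs at least $\dim\g_\beta$ times in $V(\lambda)\otimes V(\mu)$.}
\vskip1ex

The conditions $(\lambda|\beta)>0$ and $(\mu|\beta)>0$ are necessary for the component to occur. Once they hold, the bound depends only on the sum $\lambda+\mu$. For instance, $\lambda$ and $\mu$ may have disjoint supports, which (P2) never allows. So Theorem I goes beyond the statements of \cite{Ku1} and \cite{JK} even for the algebras treated there. For Wahl triples it gives the following (cf. Corollary \ref{wahl}).

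\vskip1ex\noindent
{\bf Corollary II.} {\it Let $(\lambda,\mu,\beta)$ be a Wahl triple. Then $m_{\lambda,\mu}^{\lambda+\mu-\beta}\geq\dim\g_\beta$ in each of the following cases:

(a) $\g$ is of finite type, or of any affine type (twisted or not) other than $A_{2\ell}^{(2)}$;

(b) the generalized Cartan matrix of $\g$ is symmetric and $\beta$ is real.}
\vskip1ex

Theorem I is derived from a vanishing theorem for the homology of the negative nilradical $\fn^-$ (cf. Theorem \ref{vanishing}).

\vskip1ex\noindent
{\bf Theorem III.} {\it Let $\g$ be any symmetrizable Kac-Moody Lie algebra and let $\nu,\theta\in\dom$ be such that $\nu-\theta$ lies in the root lattice and $(\nu|\nu-\theta)>0$. Then,
$$H_1\big(\fn^-,\fn^-\otimes V(\nu)\big)_\theta=0.$$}

The proof of Theorem I has three steps. We first prove an inequality for pairs of positive roots (Section \ref{secroots}). Inserted in a Bochner type identity, it gives Theorem III (Section \ref{sechom}). We then attach to the Dynkin diagram a node determined by $\mu$ and apply Theorem III to the larger algebra (Section \ref{secnode}).

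Theorem III has the following predecessors. In finite type it is a special case of Broer's vanishing theorem \cite{Br}. In affine type it is a special case of a theorem of Slofstra \cite{Sl}, who also treats indefinite $\g$ when $\nu-\theta$ has affine support. Our Bochner identity is a degree one form of the Nakano identity used by Teleman \cite{Te}, by Fishel, Grojnowski and Teleman \cite{FGT}, and by Slofstra; the square in it is completed as in Demailly and Skoda \cite{DS}. In indefinite type the identity contains a term of no evident sign, because the invariant form is indefinite on the root lattice. The new point is that this term is controlled by the Tits cone. We need this even for $\g$ of finite type, since the larger algebra is usually indefinite. Realizing a module inside an algebra with one more node is a classical device (see \cite{FF}, \cite{BKM}).

We now turn to geometry. Let $\G$ be the maximal Kac-Moody group of $\g$, let $\cP$ be the standard parabolic subgroup attached to $S\subset I$, and put $\X_\cP=\G/\cP$. A weight $\lambda\in\dom$ is {\it $S$-regular} if $S=\{i:\lambda_i=0\}$. Let $\cI_D$ be the ideal sheaf of the diagonal of $\X_\cP\times\X_\cP$. The remaining notation is explained in Section \ref{secgauss}. Wahl's conjecture holds in the following generality (cf. Theorem \ref{gauss}).

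\vskip1ex\noindent
{\bf Theorem IV.} {\it For any symmetrizable $\g$, any $S\subset I$ and any $S$-regular $\lambda,\mu$, the Gaussian map
$$H^0\big(\X_\cP\times\X_\cP,\cI_D\otimes\cL(\lambda\boxtimes\mu)\big)\to H^0\big(\X_\cP,\Omega^1\otimes\cL(\lambda+\mu)\big)$$
is surjective.}
\vskip1ex

Finally, the main geometric theorem of \cite{JK} is conditional on a property of root components, and the closing remark of that paper predicts that the condition can be removed. We verify the property in all cases (cf. Corollary \ref{affine}).

\vskip1ex\noindent
{\bf Corollary V.} {\it The cohomology vanishing and the surjectivity of the Gaussian map on $\G$-Schubert varieties (\cite{JK}, Theorem III) hold for every untwisted affine $\g$ and every $S$, including the types $F_4^{(1)}$ and $G_2^{(1)}$.}

\section{Kac-Moody Lie algebras (Notation and Preliminaries)}

We use \cite{Kac} as a general reference. Write $\g=\fn^-\oplus\h\oplus\fn$ and $\fb=\h\oplus\fn$. For $z\in\g$, let $z=z_-+z_\fb$ with $z_-\in\fn^-$ and $z_\fb\in\fb$. Let $W$ be the Weyl group, $Q$ the root lattice, $Q_\R:=\bigoplus_i\R\alpha_i$ and $Q_\R^+:=\bigoplus_i\R_{\geq0}\alpha_i$. For $\gamma=\sum n_i\alpha_i$, put $\hgt\gamma=\sum n_i$ and $\supp\gamma=\{i:n_i\neq0\}$.

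Fix a standard invariant form $(\cdot|\cdot)$, so that each $(\alpha_i|\alpha_i)$ is a positive rational number. For $\lambda\in\dom$ and $\beta\in\Phi^+$ we have $(\lambda|\beta)\geq0$, with equality if and only if $\lambda_i=0$ for all $i\in\supp\beta$. Thus, the hypotheses of Theorem I do not depend on the choice of form. We need the following standard facts.

\begin{itemize}
\item[(F1)] (\cite{Kac}, Propositions 5.1 and 5.2.) A root $\alpha$ is real if and only if $(\alpha|\alpha)>0$. In this case $\dim\g_\alpha=1$, and $\pm\alpha$ are the only roots proportional to $\alpha$. The set of positive imaginary roots is $W$-stable, and each of its elements is $W$-conjugate to an element of $-\dom$. Consequently, $(\alpha|\alpha')\leq0$ for any two positive imaginary roots.

\item[(F2)] (\cite{Kac}, Theorem 9.11 and Corollaries 10.4, 10.7.) The Lie algebra $\fn^-$ is presented by the generators $f_i$ and the Serre relations $(\ad f_i)^{1-\alpha_j(\alpha_i^\vee)}f_j=0$, $i\neq j$. The annihilator in $U(\fn^-)$ of a highest weight vector $v_\lambda\in V(\lambda)$ is $\sum_iU(\fn^-)f_i^{\lambda_i+1}$. The module $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\theta)$, $\theta\in\dom$.

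\item[(F3)] (\cite{Kac}, Theorem 11.7.) Let $z\mapsto z^*$ be the conjugate-linear anti-involution of $\g$ which exchanges $e_i$ and $f_i$ and fixes the real form of $\h$. The Hermitian form $\la z,z'\ra:=(z|z'^*)$ is positive definite on $\fn$ and on $\fn^-$, and $\ad z^*$ is adjoint to $\ad z$. Each $V(\nu)$, $\nu\in\dom$, has a positive definite Hermitian form for which $z^*$ is adjoint to $z$, for all $z\in[\g,\g]$. In both cases, distinct weight spaces are orthogonal.
\end{itemize}
Our Hermitian forms are linear in the first variable.

For an $\fn^-$-module $E$, we have $H_0(\fn^-,E)=E/\fn^-E$, and $H_1(\fn^-,E)$ is the homology of the complex $\Lambda^2\fn^-\otimes E\to\fn^-\otimes E\to E$, where
\begin{equation}\label{boundary}
\begin{aligned}
\partial(y\wedge y'\otimes m)&=[y,y']\otimes m+y'\otimes ym-y\otimes y'm,\\
\partial(y\otimes m)&=ym.
\end{aligned}
\end{equation}
The next lemma is the dual form of Kostant's multiplicity formula (\cite{Kos}; \cite{JK}, Proposition 5.1).

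\begin{Lem}\label{coinv}
For $\lambda\in\dom$ and any $\fn^-$-module $E$, the map $m\mapsto v_\lambda\otimes m$ induces an isomorphism
$$E\Big/\sum_if_i^{\lambda_i+1}E\ \simeq\ H_0(\fn^-,V(\lambda)\otimes E).$$
In particular, for $\mu,\theta\in\dom$, the number $m_{\lambda,\mu}^\theta$ is the dimension of the $(\theta-\lambda)$-weight space of $V(\mu)/\sum_if_i^{\lambda_i+1}V(\mu)$.
\end{Lem}

\begin{proof}
Let $\tau$ be the antipode of $U(\fn^-)$. The map $u\otimes m\mapsto\tau(u)m$ identifies $H_0(\fn^-,U(\fn^-)\otimes E)$ with $E$, and it carries $U(\fn^-)f_i^{\lambda_i+1}\otimes E$ onto $f_i^{\lambda_i+1}E$. Now use (F2) and the right exactness of $H_0$. For the last assertion, complete reducibility gives
\begin{equation}\label{homdual}
\Hom_\g\big(V(\lambda)\otimes V(\mu),V(\theta)\big)\simeq\big(H_0(\fn^-,V(\lambda)\otimes V(\mu))_\theta\big)^*,
\end{equation}
where a homomorphism is sent to its restriction to the $\theta$-weight space, with values in $\C v_\theta\simeq\C$.
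\end{proof}

\section{An inequality for pairs of positive roots}\label{secroots}

Every weight $\eta$ of a module $V(\nu)$ lies in $W\dom$, since a conjugate $w\eta$ which minimizes $\hgt(\nu-w\eta)$ is dominant. We use the cone dual to this set.

\begin{Def}
Let $Z:=\{\gamma\in Q_\R:(\eta|\gamma)\geq0\text{ for all }\eta\in W\dom\}$.
\end{Def}

This is a $W$-stable convex cone. Pairing with the fundamental weights shows that $Z\subset Q_\R^+$. Hence, $Z$ contains no nonzero multiple of a real root $\alpha$, because $s_\alpha\alpha=-\alpha$. By (F1), $Z$ contains all the positive imaginary roots.

\begin{Lem}\label{plane}
Let $\alpha,\alpha'$ be real roots with $(\alpha|\alpha)(\alpha'|\alpha')<(\alpha|\alpha')^2$. Then, the plane $\Pi=\R\alpha+\R\alpha'$ has a basis $\delta_1,\delta_2\in Z$ such that every $\gamma\in\Pi$ with $(\gamma|\gamma)<0$ is of the form $\pm(t_1\delta_1+t_2\delta_2)$ with $t_1,t_2>0$.
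\end{Lem}

\begin{proof}
The form has signature $(1,1)$ on $\Pi$. On this plane, $s_\alpha s_{\alpha'}$ has determinant $1$ and trace
$$\frac{4(\alpha|\alpha')^2}{(\alpha|\alpha)(\alpha'|\alpha')}-2>2,$$
so the orbit of $\alpha$ under its powers is infinite. Hence, $\Pi$ contains distinct positive roots $\gamma_1,\gamma_2,\dots$ of the same length as $\alpha$. Their heights tend to infinity. Passing to a subsequence, $\gamma_n/\hgt\gamma_n$ converges to an isotropic vector $\delta_1\in\Pi$ of height $1$.

For any $w\in W$, the root $w^{-1}\gamma_n$ is positive for all but finitely many $n$. Therefore $\delta_1\in Z$, and so $\delta_2:=s_\alpha\delta_1\in Z$. The line orthogonal to $\alpha$ in $\Pi$ is negative definite, so $(\delta_1|\alpha)\neq0$ and
$$(\delta_1|\delta_2)=-2(\delta_1|\alpha)^2/(\alpha|\alpha)<0.$$
The lemma follows, since $t_1\delta_1+t_2\delta_2$ has square length $2t_1t_2(\delta_1|\delta_2)$.
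\end{proof}

\begin{Prop}\label{matrix}
Let $\theta\in\dom$ and $\alpha,\alpha'\in\Phi^+$ be such that $\eta:=\theta+\alpha+\alpha'$ belongs to $W\dom$. Set
$$M:=\begin{pmatrix}(\theta+\alpha|\alpha)&(\alpha|\alpha')\\(\alpha|\alpha')&(\theta+\alpha'|\alpha')\end{pmatrix}.$$
\begin{enumerate}
\item The matrix $M$ is positive semidefinite.
\item Assume further that $\eta\in\dom$, that $(\eta|\alpha+\alpha')>0$, that $(\alpha|\alpha')\neq0$, and that $\alpha,\alpha'$ are not one and the same real root. Then, $M$ is positive definite.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $A=(\alpha|\alpha)$, $A'=(\alpha'|\alpha')$, $C=(\alpha|\alpha')$, and let $X,X'$ be the diagonal entries of $M$. Then,
\begin{equation}\label{rows}
X\geq A,\qquad X'\geq A',\qquad(\eta|\alpha)=X+C,\qquad(\eta|\alpha')=X'+C.
\end{equation}
When $\alpha$ is real we have $X>0$, and we set $\gamma:=\alpha'-(C/X)\alpha$. Direct computation gives
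\begin{equation}\label{gamma}
(\eta|\gamma)=\frac{\det M}{X},\qquad(\gamma|\gamma)=\frac{\det M}{X}-(X'-A')-\frac{C^2}{X^2}(X-A).
\end{equation}

(1) By symmetry, there are three cases.

\vskip1ex\noindent
{\bf Case I, both roots are imaginary:} Here $C\leq0$ and $\alpha,\alpha'\in Z$. So \eqref{rows} gives $X\geq|C|$ and $X'\geq|C|$.

\vskip1ex\noindent
{\bf Case II, $\alpha$ is real and $\alpha'$ is imaginary:} We have $\gamma=(1-t)\alpha'+t\,s_\alpha\alpha'$, where $t=A/(2X)\in(0,\frac12]$. Both $\alpha'$ and $s_\alpha\alpha'$ lie in $Z$. Hence,
\begin{equation}\label{half}
\frac{\det M}{X}=(\eta|\gamma)\geq\tfrac12(\eta|\alpha')\geq0.
\end{equation}

\noindent
{\bf Case III, both roots are real:} Suppose that $\det M<0$. Then $AA'\leq XX'<C^2$, so Lemma \ref{plane} applies. By \eqref{gamma}, $(\gamma|\gamma)<0$ and $(\eta|\gamma)<0$, whence $-\gamma\in Z$. In the same way, $-\gamma'\in Z$ for $\gamma':=\alpha-(C/X')\alpha'$. If $C<0$, then $\gamma$ is a nonzero element of $Q_\R^+$, which contradicts $-\gamma\in Q_\R^+$. If $C>0$, then $Z$ contains
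$$-\gamma-\frac{X'}{C}\gamma'=\Big(\frac CX-\frac{X'}C\Big)\alpha,$$
a nonzero multiple of a real root. This is again a contradiction.

\vskip1ex
(2) If $C<0$, use \eqref{rows} to write
$$M=\begin{pmatrix}(\eta|\alpha)&0\\0&(\eta|\alpha')\end{pmatrix}+|C|\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
Both summands are positive semidefinite, since $\eta$ is dominant. The kernel of the second is spanned by $(1,1)$, on which the first takes the value $(\eta|\alpha+\alpha')>0$. So $M$ is definite.

Now let $C>0$. By (F1), we may assume that $\alpha$ is real. By (1) and \eqref{rows}, both $(\eta|\alpha)$ and $(\eta|\alpha')$ are positive. If $\alpha'$ is imaginary, then $\det M>0$ by \eqref{half}. So let $\alpha'\neq\alpha$ be real, and suppose that $\det M=0$. Then $\gamma\neq0$, $(\eta|\gamma)=0$ and $AA'\leq XX'=C^2$.

If $AA'<C^2$, then $(X,X')\neq(A,A')$, so $(\gamma|\gamma)<0$ by \eqref{gamma}. By Lemma \ref{plane}, the equality $(\eta|\gamma)=0$ forces $(\eta|\delta_1)=(\eta|\delta_2)=0$. This contradicts $(\eta|\alpha)>0$.

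If $AA'=C^2$, then $X=A$, and $\gamma$ is orthogonal to both $\alpha$ and $\alpha'$. So $s_\alpha s_{\alpha'}$ fixes $\gamma$, and it sends $\alpha$ to $\alpha-(2C/A')\gamma$. Thus, $\alpha+k(2C/A')\gamma$ is a root for every $k\in\Z$. All these roots pair positively with the dominant weight $\eta$, so they all lie in $Q_\R^+$. This is impossible, as $\gamma\neq0$.
\end{proof}

\section{Study of the homology $H_1(\fn^-,\fn^-\otimes V(\nu))$}\label{sechom}

Fix $\nu,\theta\in\dom$ with $\nu-\theta\in Q$. Choose an orthonormal basis $\{x_a\}$ of $\fn$ consisting of root vectors, say $x_a\in\g_{\beta_a}$. The vectors $y_a:=x_a^*$ form an orthonormal basis of $\fn^-$. Let $h_a\in\h$ correspond to $\beta_a$ under the invariant form, and write $[x_a,x_b]=\sum_cN_{ab}^cx_c$. Then,
\begin{equation}\label{brackets}
[y_a,y_b]=\sum_c\overline{N_{ba}^c}\,y_c,\qquad
[x_b,y_a]=\delta_{ab}h_a+\sum_c\overline{N_{ca}^b}\,x_c+\sum_cN_{cb}^a\,y_c.
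\end{equation}
Indeed, the first formula is obtained by applying $*$. In the second, the $\h$-component is given by \cite{Kac}, Theorem 2.2, and the other two by $\la[x_b,y_a],x_c\ra=\la x_b,[x_c,x_a]\ra$ and $\la[x_b,y_a],y_c\ra=\la y_a,[y_b,y_c]\ra$.

Give $E:=\fn^-\otimes V(\nu)$ the tensor product Hermitian form, which is positive definite by (F3). For $z\in[\g,\g]$, define an operator on $E$ by
$$\pi(z)(y\otimes v):=[z,y]_-\otimes v+y\otimes zv.$$
Its adjoint is $\pi(z^*)$. For $z\in\h\oplus\fn^-$, it is the usual action of $z$. The map $\pi$ is not a representation. Instead, for $x\in\fn$ and $y\in\fn^-$, the Jacobi identity gives
\begin{equation}\label{curv}
\begin{gathered}
\pi(x)\pi(y)=\pi(y)\pi(x)+\pi([x,y])+R(x,y),\\
\text{where}\quad R(x,y)(y'\otimes v):=\big[y,[x,y']_\fb\big]_-\otimes v.
\end{gathered}
\end{equation}

Consider a chain $\xi=\sum_ay_a\otimes\psi_a\in\fn^-\otimes E$ of weight $\theta$, so that $\psi_a\in E_{\theta+\beta_a}$. Let $\psi:\fn\to E$ be the linear map with $\psi(x_a)=\psi_a$. Define $v_{ab},T^k_{ab}\in V(\nu)$ and $U_{ab}\in E$ by
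\begin{gather*}
\psi_a=\sum_by_b\otimes v_{ab},\qquad\psi([x_k,x_a])=\sum_by_b\otimes T^k_{ab},\\
U_{ab}:=\pi(x_a)\psi_b-\psi([x_a,x_b]).
\end{gather*}
Both $v_{ab}$ and $v_{ba}$ have weight $\theta+\beta_a+\beta_b$. Finally, set
$$q_{ab}:=(\theta+\beta_a|\beta_a)\|v_{ab}\|^2+2(\beta_a|\beta_b)\re\la v_{ab},v_{ba}\ra+(\theta+\beta_b|\beta_b)\|v_{ba}\|^2.$$
For weight reasons, only finitely many of these quantities are nonzero.

\begin{Prop}\label{bochner}
With the above notation,
$$\|\partial\xi\|^2=\sum_{a,b}\la U_{ba},U_{ab}\ra+\frac12\sum_{k,a,b}\|T^k_{ab}+T^k_{ba}\|^2+\frac12\sum_{a,b}q_{ab}.$$
\end{Prop}

\begin{proof}
We have $\|\partial\xi\|^2=\sum_{a,b}\la\pi(x_b)\pi(y_a)\psi_a,\psi_b\ra$. By \eqref{curv}, this equals $S_1+S_2+S_3$, where
\begin{gather*}
S_1=\sum_{a,b}\la\pi(x_b)\psi_a,\pi(x_a)\psi_b\ra,\qquad S_2=\sum_{a,b}\la\pi([x_b,y_a])\psi_a,\psi_b\ra,\\
S_3=\sum_{a,b}\la R(x_b,y_a)\psi_a,\psi_b\ra.
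\end{gather*}
Put $L:=\sum_{a,c}\la\pi(x_c)\psi_a,\psi([x_c,x_a])\ra$. The three terms of $[x_b,y_a]$ in \eqref{brackets} give, in order,
$$S_2=\sum_a(\theta+\beta_a|\beta_a)\|\psi_a\|^2+L+\overline L.$$
On the other hand, expanding the definition of $U_{ab}$, we get
$$\sum_{a,b}\la U_{ba},U_{ab}\ra=S_1+L+\overline L-\sum_{a,b}\|\psi([x_a,x_b])\|^2.$$
Therefore,
\begin{equation}\label{S12}
S_1+S_2=\sum_{a,b}\la U_{ba},U_{ab}\ra+\sum_{k,a,b}\|T^k_{ab}\|^2+\sum_{a,b}(\theta+\beta_a|\beta_a)\|v_{ab}\|^2.
\end{equation}
Next, since $\fb$ is orthogonal to $\fn^-$, the formula \eqref{brackets} gives
\begin{align*}
\big\la[y_a,[x_b,y_c]_\fb],y_d\big\ra&=\big\la[x_b,y_c]_\fb,[x_a,y_d]_\fb\big\ra\\
&=\delta_{bc}\delta_{ad}(\beta_a|\beta_b)+\sum_k\overline{N^b_{kc}}\,N^a_{kd}.
\end{align*}
Multiply by $\la v_{ac},v_{bd}\ra$ and sum over $a,b,c,d$. Since $T^k_{cd}=\sum_bN^b_{kc}v_{bd}$, we obtain
\begin{equation}\label{S3}
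S_3=\sum_{a,b}(\beta_a|\beta_b)\la v_{ab},v_{ba}\ra+\sum_{k,c,d}\la T^k_{dc},T^k_{cd}\ra.
\end{equation}
Adding \eqref{S12} and \eqref{S3} proves the proposition.
\end{proof}

\begin{Thm}\label{vanishing}
Let $\nu,\theta\in\dom$ satisfy $\nu-\theta\in Q$ and $(\nu|\nu-\theta)>0$. Then, $H_1(\fn^-,\fn^-\otimes V(\nu))_\theta=0$.
\end{Thm}

\begin{proof}
Put $w_a:=\hgt\beta_a$. On the finite dimensional space $(\fn^-\otimes E)_\theta$, we use the positive definite form
$$\Big\{\sum_ay_a\otimes m_a,\ \sum_ay_a\otimes m'_a\Big\}:=\sum_aw_a\la m_a,m'_a\ra.$$
It suffices to show that a cycle $\xi=\sum_ay_a\otimes\psi_a$ of weight $\theta$ which is orthogonal to all the boundaries is zero.

Note that $w_c=w_a+w_b$ whenever $N_{ba}^c\neq0$. So, by \eqref{boundary} and \eqref{brackets}, for every $m\in E_{\theta+\beta_a+\beta_b}$,
\begin{align*}
0&=\{\xi,\partial(y_a\wedge y_b\otimes m)\}\\
&=\big\la(w_a+w_b)\psi([x_b,x_a])+w_b\pi(x_a)\psi_b-w_a\pi(x_b)\psi_a,\ m\big\ra\\
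&=\la w_bU_{ab}-w_aU_{ba},m\ra.
\end{align*}
Thus, $U_{ba}=(w_b/w_a)U_{ab}$, and Proposition \ref{bochner} becomes
$$0=\sum_{a,b}\frac{w_b}{w_a}\|U_{ab}\|^2+\frac12\sum_{k,a,b}\|T^k_{ab}+T^k_{ba}\|^2+\frac12\sum_{a,b}q_{ab}.$$
If $v_{ab}$ or $v_{ba}$ is nonzero, then $\theta+\beta_a+\beta_b$ is a weight of $V(\nu)$, and hence it lies in $W\dom$. So $q_{ab}\geq0$ for all $a,b$, by Proposition \ref{matrix} (1). We conclude that
\begin{equation}\label{equality}
U_{ab}=0\quad\text{and}\quad q_{ab}=0,\qquad\text{for all }a,b.
\end{equation}

Suppose that $\psi\neq0$. Let $\psi^\eta$ be the component of $\psi$ with values in $\fn^-\otimes V(\nu)_\eta$, and let $\bar e_i$ be the operator $y\mapsto[e_i,y]_-$ on $\fn^-$. The vanishing of the $U_{ab}$ gives, for all $x\in\fn$, all $i$ and all $\eta$,
\begin{equation}\label{equivariant}
\psi^\eta([e_i,x])=(\bar e_i\otimes1)\psi^\eta(x)+(1\otimes e_i)\psi^{\eta-\alpha_i}(x).
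\end{equation}
Take $\eta$ maximal with $\psi^\eta\neq0$. Applying \eqref{equivariant} to $\eta+\alpha_i$, we get $(1\otimes e_i)\psi^\eta=0$ for all $i$. As $V(\nu)$ is irreducible, $\eta=\nu$.

Now choose $a$ with $\psi^\nu(x_a)\neq0$ and with $w_a$ as small as possible. There is an index $b$ such that $v_{ab}\neq0$ and $\theta+\beta_a+\beta_b=\nu$. If $a=b$, then
$$q_{aa}=2(\nu|\beta_a)\|v_{aa}\|^2=(\nu|\nu-\theta)\|v_{aa}\|^2>0,$$
contrary to \eqref{equality}. So $a\neq b$, and by (F1) the roots $\beta_a,\beta_b$ are not one and the same real root. Since $q_{ab}=0$, Proposition \ref{matrix} (2) forces $(\beta_a|\beta_b)=0$. Hence,
$$0=q_{ab}=(\nu|\beta_a)\|v_{ab}\|^2+(\nu|\beta_b)\|v_{ba}\|^2,$$
and so $(\theta+\beta_a|\beta_a)=(\nu|\beta_a)=0$.

It follows that $(\beta_a|\beta_a)\leq0$, so $\beta_a$ is not simple. We can therefore write $x_a=\sum_{i\in\supp\beta_a}[e_i,x'_i]$ with $x'_i\in\g_{\beta_a-\alpha_i}\subset\fn$. For $i\in\supp\beta_a$ we have $\nu_i=0$, hence $V(\nu)_{\nu-\alpha_i}=0$. Moreover, $\psi^\nu(x'_i)=0$ by the minimality of $w_a$. Thus, \eqref{equivariant} gives $\psi^\nu(x_a)=0$, a contradiction.
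\end{proof}

\section{Adjoining a node to the Dynkin diagram}\label{secnode}

For $\nu\in\dom$ and $\beta\in\Phi^+$, set
$$D_\beta(\nu):=\g_{-\beta}\cap\sum_{i\in I}(\ad f_i)^{\nu_i+1}\fn^-.$$
All our results on tensor products come from the next proposition.

\begin{Prop}\label{key}
Let $\lambda,\mu\in\dom$ and $\beta\in\Phi^+$ satisfy $(\lambda|\beta)>0$, $(\mu|\beta)>0$ and $\lambda+\mu-\beta\in\dom$. Then, for $y\in\g_{-\beta}$,
$$yv_\mu\in\sum_{i\in I}f_i^{\lambda_i+1}V(\mu)\quad\Longleftrightarrow\quad y\in D_\beta(\lambda+\mu).$$
\end{Prop}

\begin{proof}
For $z\in\fn^-$, the element $(\ad f_i)^{\lambda_i+\mu_i+1}z$ of $U(\fn^-)$ is a linear combination of products $f_i^rzf_i^s$ with $r>\lambda_i$ or $s>\mu_i$. This gives the implication from right to left. Conversely, assume that
\begin{equation}\label{assume}
yv_\mu=\sum_{i\in I}f_i^{\lambda_i+1}u_i,\qquad u_i\in V(\mu)_{\mu-\beta+(\lambda_i+1)\alpha_i}.
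\end{equation}

\noindent
{\bf Step I, the larger algebra:} Scale the form so that each $(\alpha_i|\alpha_i)$ is an even integer. Then $(\mu|\alpha_i)\in\Z_{\geq0}$ and $(\mu|\beta)\geq1$. Extend the generalized Cartan matrix of $\g$ to the index set $I\sqcup\{0\}$, where $0$ is a new index, by
$$\alpha_0(\alpha_i^\vee):=-\mu_i,\qquad\alpha_i(\alpha_0^\vee):=-2(\mu|\alpha_i)\qquad(i\in I).$$
The result is a symmetrizable generalized Cartan matrix: the form extends by $(\alpha_0|\alpha_0)=1$ and $(\alpha_0|\alpha_i)=-(\mu|\alpha_i)$. Let $\tilde\g$ be the corresponding Kac-Moody algebra and $\tn$ its negative nilradical. By (F2), there are Lie algebra homomorphisms $\fn^-\to\tn$ and $p:\tn\to\fn^-$ which fix $f_i$ for $i\in I$, with $p(f_0)=0$. We regard $\fn^-$ as a subalgebra of $\tn$.

Choose a weight $\tilde\lambda$ of $\tilde\g$ with $\tilde\lambda(\alpha_i^\vee)=\lambda_i$ for $i\in I$ and $\tilde\lambda(\alpha_0^\vee)=0$. Put $\tilde\theta:=\tilde\lambda-\alpha_0-\beta$. Then,
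\begin{gather*}
\tilde\theta(\alpha_i^\vee)=(\lambda+\mu-\beta)(\alpha_i^\vee)\geq0\quad(i\in I),\qquad\tilde\theta(\alpha_0^\vee)=2(\mu|\beta)-2\geq0,\\
(\tilde\lambda|\tilde\lambda-\tilde\theta)=(\lambda|\beta)>0.
\end{gather*}
So Theorem \ref{vanishing}, applied to $\tilde\g$, gives $H_1(\tn,\tn\otimes V(\tilde\lambda))_{\tilde\theta}=0$.

Let $\tilde U:=U(\tn)$, graded so that $1$ has weight $\tilde\lambda$. By (F2), $V(\tilde\lambda)=\tilde U/J$, where $J:=\tilde Uf_0+\sum_{i\in I}\tilde Uf_i^{\lambda_i+1}$. By the long exact homology sequence, the map
\begin{equation}\label{inject}
H_0(\tn,\tn\otimes J)_{\tilde\theta}\to H_0(\tn,\tn\otimes\tilde U)_{\tilde\theta}
\end{equation}
is injective.

\vskip1ex\noindent
{\bf Step II, an element of the kernel:} Since $(\ad f_i)^{\mu_i+1}f_0=0$ for $i\in I$, there is an $\fn^-$-module map $\iota:V(\mu)\to\tn$ with $\iota(v_\mu)=f_0$. Put $z_i:=\iota(u_i)$. By \eqref{assume},
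$$[y,f_0]=\sum_{i\in I}(\ad f_i)^{\lambda_i+1}z_i.$$
Consider the following element of weight $\tilde\theta$:
$$\zeta:=y\otimes f_0+\sum_{i\in I}(-1)^{\lambda_i}z_i\otimes f_i^{\lambda_i+1}\ \in\ \tn\otimes J.$$
In $H_0(\tn,\tn\otimes\tilde U)$ we have $z\otimes f_ju\equiv-[f_j,z]\otimes u$, for all $j\in I\sqcup\{0\}$. So, in that space,
$$\zeta\equiv\Big([y,f_0]-\sum_{i\in I}(\ad f_i)^{\lambda_i+1}z_i\Big)\otimes1=0.$$
By the injectivity of \eqref{inject}, we get $\zeta\in\tn\cdot(\tn\otimes J)$.

\vskip1ex\noindent
{\bf Step III, return to $\g$:} On the space $V(\lambda)\oplus(V(\lambda)\otimes V(\mu))$, let $f_i$ $(i\in I)$ act in the usual way and let $f_0$ act by $(u,t)\mapsto(0,u\otimes v_\mu)$. We check the Serre relations which involve $f_0$. The operator $(\ad f_i)^kf_0$ is $(u,t)\mapsto(0,u\otimes f_i^kv_\mu)$, which vanishes for $k=\mu_i+1$. In particular, $[f_0,f_i]=0$ if $\mu_i=0$. If $\mu_i>0$, it is enough to note that $(\ad f_0)^2f_i=0$, since any product containing $f_0$ twice acts by zero. Thus, we have an $\tn$-module.

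Define $\kappa(u):=u\cdot(v_\lambda,0)$ for $u\in\tilde U$. Then $\kappa(f_i^{\lambda_i+1})=0$ and $\kappa(f_0)=(0,v_\lambda\otimes v_\mu)$. Hence, $\kappa$ maps $J$ onto the Cartan component $V(\lambda+\mu)\subset V(\lambda)\otimes V(\mu)$, on which $\tn$ acts through $p$. The $\tn$-module map
$$p\otimes\kappa:\ \tn\otimes J\to\fn^-\otimes V(\lambda+\mu)$$
sends $\zeta$ to $y\otimes v_{\lambda+\mu}$. By Step II, the class of $y\otimes v_{\lambda+\mu}$ in $H_0(\fn^-,\fn^-\otimes V(\lambda+\mu))$ is zero. By Lemma \ref{coinv} for the module $\fn^-$, this means that $y\in D_\beta(\lambda+\mu)$.
\end{proof}

\section{Main Theorem on Root Components}

\begin{Thm}\label{mainthm}
Let $\g$ be any symmetrizable Kac-Moody Lie algebra, and let $\lambda,\mu\in\dom$ and $\beta\in\Phi^+$ be such that $\lambda+\mu-\beta\in\dom$. If $(\lambda|\beta)>0$ and $(\mu|\beta)>0$, then
$$m_{\lambda,\mu}^{\lambda+\mu-\beta}\geq\dim K_\beta(\lambda+\mu).$$
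Otherwise, $m_{\lambda,\mu}^{\lambda+\mu-\beta}=0$.
\end{Thm}

\begin{proof}
In the first case, Proposition \ref{key} shows that $y\mapsto yv_\mu$ embeds $\g_{-\beta}/D_\beta(\lambda+\mu)$ in the $(\mu-\beta)$-weight space of $V(\mu)/\sum_if_i^{\lambda_i+1}V(\mu)$. By Lemma \ref{coinv}, this weight space has dimension $m_{\lambda,\mu}^{\lambda+\mu-\beta}$. The invariant form pairs $\g_\beta$ and $\g_{-\beta}$ perfectly, and $K_\beta(\lambda+\mu)$ is orthogonal to $D_\beta(\lambda+\mu)$ by invariance. This gives the inequality.

If $(\mu|\beta)=0$, then $f_iv_\mu=0$ for all $i\in\supp\beta$. So $V(\mu)_{\mu-\beta}=0$, and the multiplicity vanishes by Lemma \ref{coinv}. The case $(\lambda|\beta)=0$ is symmetric.
\end{proof}

\begin{Cor}\label{wahl}
Let $(\lambda,\mu,\beta)$ be a Wahl triple. Assume that

(a) $\g$ is of finite type, or of affine type other than $A_{2\ell}^{(2)}$; or

(b) the generalized Cartan matrix of $\g$ is symmetric and $\beta$ is real.

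\noindent
Then $(\lambda|\beta)>0$, $(\mu|\beta)>0$ and $K_\beta(\lambda+\mu)=\g_\beta$. Hence, $m_{\lambda,\mu}^{\lambda+\mu-\beta}\geq\dim\g_\beta$.
\end{Cor}

\begin{proof}
There is an $i\in\supp\beta$ with $\beta-\alpha_i\in\Phi\cup\{0\}$. So (P2) gives $(\lambda|\beta)>0$ and $(\mu|\beta)>0$.

Now fix any $i$, and let $\beta-r\alpha_i,\dots,\beta+s\alpha_i$ be the $\alpha_i$-string through $\beta$ in $\Phi\cup\{0\}$. Then $r-s=\beta(\alpha_i^\vee)$, and it suffices to show that $r\leq\lambda_i+\mu_i$. Suppose not. Then $r\geq1$, so $\lambda_i+\mu_i\geq2$ by (P2), and hence $r\geq3$. By (P1), $r-s\leq\lambda_i+\mu_i<r$, and hence $s\geq1$.

In case (a), the root $\gamma=\beta+s\alpha_i$ has $\gamma(\alpha_i^\vee)=r+s\geq4$. But the form is positive semidefinite on $Q_\R$, and $(\gamma|\gamma)\leq3(\alpha_i|\alpha_i)$ in these types. So the Cauchy-Schwarz inequality gives $\gamma(\alpha_i^\vee)^2\leq12$, a contradiction.

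In case (b), normalize the form so that all the real roots have square length $2$. Both $\beta+\alpha_i$ and $\beta-\alpha_i$ lie in $\Phi\cup\{0\}$, so by (F1) their square lengths are at most $2$. But the sum of these square lengths is $8$, a contradiction.
\end{proof}

The first example below shows that Corollary \ref{wahl} needs some restriction on $\g$ and $\beta$. The second gives root components which do not come from Wahl triples.

\begin{Ex}\label{counter}
Let $\g$ have rank two, with $\alpha_2(\alpha_1^\vee)=-r$ and $\alpha_1(\alpha_2^\vee)=-s$, where $r\geq4$ and $s\geq1$. Then $\beta=3\alpha_1+\alpha_2$ is a root, with $\beta(\alpha_1^\vee)=6-r\leq2$ and $\beta(\alpha_2^\vee)=2-3s<0$. So $(\rho,\rho,\beta)$ is a Wahl triple, where $\rho_1=\rho_2=1$. The space $V(\rho)_{\rho-\beta}$ is spanned by the vectors $f_1^kf_2f_1^{3-k}v_\rho$, $0\leq k\leq3$. These vanish for $k\leq1$ and lie in $f_1^2V(\rho)$ for $k\geq2$. By Lemma \ref{coinv},
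$$V(2\rho-\beta)\not\subset V(\rho)\otimes V(\rho).$$
For $(r,s)=(4,1)$, the algebra is $A_2^{(2)}$. For $(r,s)=(4,4)$, the matrix is symmetric and $\beta$ is imaginary. In all these cases $K_\beta(2\rho)=0$, since $(\ad f_1)^3$ maps the line $\g_\beta$ onto $\g_{\alpha_2}$.
\end{Ex}

\begin{Ex}
Let $\g$ be of type $G_2$ with $\alpha_1$ short, and let $\lambda=\omega_1$ and $\mu=\omega_2$ be the fundamental weights. No root satisfies (P2). However, the roots $\beta=\alpha_1+\alpha_2$ and $\beta=3\alpha_1+2\alpha_2$ have full support, and $\beta-2\alpha_i\notin\Phi\cup\{0\}$ for $i=1,2$. So Theorem \ref{mainthm} produces the components $V(2\omega_1)$ and $V(\omega_1)$. Together with the Cartan component they exhaust the tensor product, as $7\cdot14=64+27+7$.
\end{Ex}

\section{Surjectivity of the Gaussian map}\label{secgauss}

Let $\G\supset\cP\supset\B$ be the maximal Kac-Moody group of $\g$, the standard parabolic subgroup attached to $S\subset I$, and the Borel subgroup (\cite{Ku2}, Chapter 6). Let $\p\subset\g$ be the standard parabolic subalgebra attached to $S$. In this section, weights are taken to be characters of the maximal torus of $\G$. Fix $S$-regular weights $\lambda,\mu$, and set
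$$\nu:=\lambda+\mu,\qquad N:=\C_\nu\otimes\g/\p.$$
Since $\p v_\mu\subset\C v_\mu$, there is a $\fb$-module map
$$j:N\to\big(V(\lambda)\otimes V(\mu)\big)/V(\nu),\qquad y\mapsto v_\lambda\otimes yv_\mu.$$
For $\theta\in\dom$, every nonzero $\fb$-submodule of $V(\theta)$ contains $v_\theta$. Consequently:
\begin{itemize}
\item[($*$)] a $\fb$-module map from a submodule of $N$ to $V(\theta)$ is determined by its restriction to the $\theta$-weight space.
\end{itemize}

\begin{Prop}\label{extend}
For $\theta\in\dom$, every $\fb$-module map $\varphi:N\to V(\theta)$ is of the form $\hat\varphi\circ j$, for some $\g$-module map $\hat\varphi:(V(\lambda)\otimes V(\mu))/V(\nu)\to V(\theta)$.
\end{Prop}

\begin{proof}
We may assume that $\varphi\neq0$. By ($*$), $\beta:=\nu-\theta$ is then a positive root with $\supp\beta\not\subset S$, and $N_\theta\simeq\g_{-\beta}$. By $S$-regularity, $(\lambda|\beta)>0$ and $(\mu|\beta)>0$.

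We claim that $\varphi$ vanishes on $D_\beta(\nu)$. Fix $i$, and decompose $\bigoplus_k\g_{-\beta+k\alpha_i}$ into irreducible modules for the copy of $sl_2$ attached to $i$. Put $n:=\nu_i+\theta_i+2$. The coroot $\alpha_i^\vee$ acts by $n$ on $\g_{-\beta+(\nu_i+1)\alpha_i}$ and by $-n$ on $\g_{-\beta-(\theta_i+1)\alpha_i}$. Therefore,
$$(\ad f_i)^{\nu_i+1}\g_{-\beta+(\nu_i+1)\alpha_i}=(\ad e_i)^{\theta_i+1}\g_{-\beta-(\theta_i+1)\alpha_i},$$
since each side is the intersection of $\g_{-\beta}$ with the sum of the summands of highest weight at least $n$. The map $\varphi$ sends the right side into $e_i^{\theta_i+1}V(\theta)_{\theta-(\theta_i+1)\alpha_i}=0$. This proves the claim.

By Proposition \ref{key} and Lemma \ref{coinv}, $D_\beta(\nu)$ is exactly the kernel of the map
$$\g_{-\beta}\to H_0(\fn^-,V(\lambda)\otimes V(\mu))_\theta,\qquad y\mapsto v_\lambda\otimes yv_\mu.$$
So the functional $\varphi|_{N_\theta}$ extends to the right hand side. By \eqref{homdual}, there is a $\g$-module map $\hat\varphi:V(\lambda)\otimes V(\mu)\to V(\theta)$ with $\hat\varphi(v_\lambda\otimes yv_\mu)=\varphi(y)$ for all $y\in\g_{-\beta}$. It kills $V(\nu)$, as $\theta\neq\nu$. Finally, $\hat\varphi\circ j=\varphi$ by ($*$).
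\end{proof}

We now describe the Gaussian map, viewing sections of homogeneous bundles as equivariant functions on the group. Let $\cL(\lambda)$ be the line bundle on $\X_\cP=\G/\cP$ with fiber $\C_{-\lambda}$, and let $\cL(\lambda\boxtimes\mu)$ be the external product of $\cL(\lambda)$ and $\cL(\mu)$. By the Borel-Weil theorem (\cite{Ku2}, Chapter 8), the sections of $\cL(\lambda\boxtimes\mu)$ are the functions
$$s_F(g,g')=F(gv_\lambda\otimes g'v_\mu),\qquad F\in(V(\lambda)\otimes V(\mu))^*,$$
where $*$ denotes the full dual. The section $s_F$ vanishes on the diagonal if and only if $F$ kills $V(\nu)$.

The cotangent bundle $\Omega^1$ of $\X_\cP$ is the homogeneous bundle with fiber $(\g/\p)^*$, so $\Omega^1\otimes\cL(\nu)$ has fiber $N^*$. This fiber may be infinite dimensional, and sections are understood as follows. Let $N_n\subset N$ be the sum of the weight spaces $N_{\nu-\beta}$ with $\hgt\beta\leq n$; it is a finite dimensional $\B$-submodule. A section of $\Omega^1\otimes\cL(\nu)$ is a $\cP$-equivariant map $\sigma:\G\to N^*$ whose composite with each restriction $N^*\to N_n^*$ is a regular section of the vector bundle $\cL(N_n^*)$ on $\G/\B$ with fiber $N_n^*$. The {\it Gaussian map} takes a section $s_F$ vanishing on the diagonal to its derivative in the second variable along the diagonal:
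\begin{equation}\label{gaussmap}
g\mapsto\big(y\mapsto F(g(v_\lambda\otimes yv_\mu))\big).
\end{equation}

We use the following result of Mathieu (\cite{M}, Proposition 12; it is used in the same way in \cite{JK}, Section 12). For any finite dimensional pro-algebraic $\B$-module $E$, there is an isomorphism, natural in $E$,
\begin{equation}\label{mathieu}
\bigoplus_{\theta\in\dom}V(\theta)^*\otimes\Hom_\fb(E,V(\theta))\simeq H^0(\G/\B,\cL(E^*)),
\end{equation}
which takes $l\otimes\varphi$ to the section $g\mapsto(m\mapsto l(g\varphi(m)))$.

\begin{Thm}\label{gauss}
For any symmetrizable $\g$, any $S\subset I$ and any $S$-regular $\lambda,\mu$, the Gaussian map
$$H^0\big(\X_\cP\times\X_\cP,\cI_D\otimes\cL(\lambda\boxtimes\mu)\big)\to H^0\big(\X_\cP,\Omega^1\otimes\cL(\lambda+\mu)\big)$$
is surjective.
\end{Thm}

\begin{proof}
Let $\sigma$ be a section of $\Omega^1\otimes\cL(\nu)$. By \eqref{mathieu}, its restriction to $N_n$ has components $\sigma_{\theta,n}\in V(\theta)^*\otimes\Hom_\fb(N_n,V(\theta))$, and these are compatible as $n$ varies.

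Fix $\theta$. By ($*$), for large $n$ the spaces $\Hom_\fb(N_n,V(\theta))$ form a decreasing chain of subspaces of the finite dimensional space $(N_\theta)^*$. This chain stabilizes, and its limit is $\Hom_\fb(N,V(\theta))$. Hence, there is a finite sum
$$\sum_kl_{\theta,k}\otimes\varphi_{\theta,k}\in V(\theta)^*\otimes\Hom_\fb(N,V(\theta))$$
which restricts to $\sigma_{\theta,n}$ for every $n$. We take it to be the empty sum unless $\nu-\theta\in\Phi^+$.

Choose $\hat\varphi_{\theta,k}$ as in Proposition \ref{extend}, and put $F:=\sum_{\theta,k}l_{\theta,k}\circ\hat\varphi_{\theta,k}$. On a vector of weight $\eta$, only the finitely many $\theta$ with $\eta\leq\theta\leq\nu$ contribute. So $F$ is a well defined linear form on $V(\lambda)\otimes V(\mu)$, and it kills $V(\nu)$. For $g\in\G$ and $y\in N$,
$$F(g(v_\lambda\otimes yv_\mu))=\sum_{\theta,k}l_{\theta,k}(g\varphi_{\theta,k}(y))=\sigma(g)(y).$$
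By \eqref{gaussmap}, the Gaussian map takes $s_F$ to $\sigma$.
\end{proof}

Finally, let $X_w^\cP\subset\X_\cP$ be a $\cP$-stable Schubert variety. Following \cite{JK}, consider the $\G$-Schubert variety $\hat\X_w^\cP:=\G\times^\cP X_w^\cP\subset\X_\cP\times\X_\cP$. Let $\hat\cI_e$ be the ideal sheaf of the diagonal in it, and let $\cL_w(\lambda\boxtimes\mu)$ be the restriction of $\cL(\lambda\boxtimes\mu)$.

\begin{Cor}\label{affine}
Let $\g$ be any untwisted affine Kac-Moody Lie algebra, let $\lambda,\mu$ be $S$-regular, and let $X_w^\cP$ be $\cP$-stable. Then,
$$H^p\big(\hat\X_w^\cP,\hat\cI_e^2\otimes\cL_w(\lambda\boxtimes\mu)\big)=0\qquad\text{for all }p>0,$$
and the map
$$H^0\big(\hat\X_w^\cP,\hat\cI_e\otimes\cL_w(\lambda\boxtimes\mu)\big)\to H^0\big(\hat\X_w^\cP,(\hat\cI_e/\hat\cI_e^2)\otimes\cL_w(\lambda\boxtimes\mu)\big)$$
is surjective.
\end{Cor}

\begin{proof}
By \cite{JK}, Theorem III, both assertions hold under the following condition: for each real root $\beta$ such that $(\lambda,\mu,\beta)$ is a Wahl triple, there is a vector $v\in V(\mu)_{\mu-\beta}$ with
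$$e_i^{\lambda_i+1}v=0\ \text{ for all }i,\qquad\text{and}\qquad\g_\beta v\neq0.$$
(This is condition (b) of \cite{JK}, Proposition I, rewritten by means of the proof of \cite{JK}, Proposition 5.1.)

Take such a root $\beta$ and $0\neq y\in\g_{-\beta}$. By Corollary \ref{wahl}, $K_\beta(\nu)=\g_\beta$, and so $D_\beta(\nu)=0$. By Proposition \ref{key}, $yv_\mu\notin\sum_if_i^{\lambda_i+1}V(\mu)$. The orthogonal complement of this sum is the common kernel of the operators $e_i^{\lambda_i+1}$. Let $v\neq0$ be the orthogonal projection of $yv_\mu$ to this kernel. Then,
$$\la y^*v,v_\mu\ra=\la v,yv_\mu\ra=\|v\|^2\neq0.$$
Since $y^*\in\g_\beta$, the condition is satisfied.
\end{proof}

\begin{Rmk}
(a) Theorem \ref{mainthm} is a lower bound and is not always an equality. For $A_1^{(1)}$ we have $K_{2\delta}(2\Lambda_0)=0$, although $V(2\Lambda_0-2\delta)$ occurs in $V(\Lambda_0)\otimes V(\Lambda_0)$ (see \cite{JK}, Section 4). For $sl_n$, a Wahl triple with $\beta$ not simple has multiplicity at least two by \cite{BJK}, whereas our bound is one.

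(b) Outside the untwisted affine case, we prove surjectivity of the Gaussian map on $\X_\cP\times\X_\cP$ only. We make no claim there about the individual $\G$-Schubert varieties.
\end{Rmk}

\end{document}
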